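\documentclass[onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\begin{document}

\title{Multiphoton interference imaging: a sharp threshold for turbulence-free imaging with thermal light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much thermal light is needed to image a random $M$-pixel object through arbitrarily strong phase turbulence in a bounded number of frames. The answer depends on one number, $\lambda=K\alpha^2\varepsilon/(1+\varepsilon)$, where $K$ is the number of temporal modes that see the same phase screen, $\varepsilon$ is the mean photon number per mode, and $\alpha$ is the rms contrast. For $\lambda>1$ we construct a receiver whose output statistics are exactly independent of the turbulence and whose frame number does not grow with $M$, as for a camera in still air. For $\lambda<1$ every receiver allowed by quantum mechanics needs a number of frames at least proportional to $M$. The threshold is the same for faint and bright light. With faint light, adaptive receivers that measure a bounded number of photons at a time need $M/\mathrm{polylog}\,M$ frames even above the threshold. All results are analytical.
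\end{abstract}
\maketitle

\section{Introduction}

Hanbury Brown and Twiss showed that intensity correlations of thermal light carry information about the source without requiring a stable optical phase \cite{HBT}. Two-photon interference \cite{HOM} later led to ghost imaging \cite{Pittman} and to proposals for turbulence-free imaging \cite{Meyers}. In astronomy the same goal has been pursued with closure phases and speckle correlations \cite{Jennison,Weigelt}. Duan and Xia \cite{DX} correlated the fluctuations of two cameras placed behind a beam splitter. They reported resistance to turbulence and an imaging speed close to that of a classical camera. This raises a basic question: when can a receiver be both exactly turbulence-free and as fast as classical imaging?

Three recent works come closest to this question. Sirotin \emph{et al.} \cite{Sirotin} found the optimal measurement of the power spectrum with photon pairs that share a random screen, and proved an advantage over separable measurements. Z.~Liu \emph{et al.} \cite{Liu} proved that closure phases need three photons per screen. They gave a three-photon protocol that estimates all bispectra of an array to fixed mean-square accuracy with a nearly linear number of photons. These bounds concern Fourier invariants or a few scene parameters. They do not give the cost of recovering a scene with $M$ independent pixels, whose visibilities are only of order $M^{-1/2}$. S.~Liu \emph{et al.} \cite{Maleki} obtained minimax rates, up to constants, for classical field measurements with a Gaussian sensing matrix and one fixed screen, for objects and screens of limited complexity. For a real-valued model they also treated arbitrary sign errors.

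In this article we answer the question for objects with independent pixels. The screen is arbitrary and may change in every frame, the light has any brightness, and all quantum measurements are allowed. The number of frames jumps from at least order $M$ to order one at a threshold that we locate exactly. For faint light above the threshold, our receiver is faster by a factor $M/\mathrm{polylog}\,M$ than any scheme that measures separate photon pairs or triples, as those of Refs.~\cite{Sirotin,Liu} do.

Related classical transitions are known for phase synchronization with a known signal \cite{JMR,PWBM} and for an unknown signal under random translations \cite{RBO}. We borrow the second-moment method from Ref.~\cite{PWBM} and self-avoiding-walk estimators from Refs.~\cite{Massoulie,HS}. We also use the pretty good measurement \cite{BK} and the cumulant criterion of blind deconvolution \cite{SW}. Our receiver applies the decoder of Beigi and Tomamichel \cite{BT} to tempered likelihoods, in the spirit of the exponential mechanism \cite{MT}. The idea of bounding measurement disturbance by an excitation number is taken from Ref.~\cite{COPW}.

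\section{Theory}

\emph{Setup.} The pupil is divided into $M=m^2$ cells $u\in\mathbb Z_m^2$, each carrying one spatial mode. The object has $M$ mutually incoherent pixels $x\in\mathbb Z_m^2$, spaced at the diffraction limit. Pixel $x$ emits into the plane wave $|x\rangle$ with components $M^{-1/2}e^{2\pi\ii u\cdot x/m}$, with brightness proportional to $1+\alpha f(x)$. The values $f(x)$ are drawn independently from a fixed distribution on finitely many gray levels, with mean $0$ and variance $1$. We assume $\alpha\max|f|\le\alpha_0$ for a fixed $\alpha_0<1$.

Turbulence multiplies the field in cell $u$ by $z_u=e^{\ii\theta_u}$. A \emph{frame} consists of $K$ independent temporal modes that share one screen $\theta$. Its state $\rho_{f,\theta}$ is thermal, and each temporal mode has the coherence matrix $\Gamma_{uv}=\langle a_v^\dagger a_u\rangle$ given by
\begin{equation}
\Gamma=\varepsilon(I+A_\theta),\qquad A_\theta=Z_\theta AZ_\theta^\dagger,\qquad A=\alpha\sum_xf(x)|x\rangle\langle x|,\qquad Z_\theta=\operatorname{diag}(z_u).
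\end{equation}
We write $\rho_f=\E_\theta\rho_{f,\theta}$ for the average over independent uniform phases, and $\sigma$ for the frame state of a flat object ($A=0$). With $\tau=\varepsilon/(1+\varepsilon)$, we take $M\to\infty$ with
\begin{equation}
K\tau\alpha^2\to\lambda\in(0,\infty),\qquad K/\ln^2M\to\infty .
\end{equation}
Apart from this, $K$, $\varepsilon$ and $\alpha$ may depend on $M$ in any way. For faint light $K\tau$ is the number of photons per cell and frame. For bright light it is the number of speckle patterns per frame.

A tilt of the screen translates the image, so the object can be found only up to translation. Let $f^y(x)=f(x-y)$, let $\av$ denote the average over pixels, and define the error $d(f,g)=\min_y\av(f-g^y)^2$. Fix $0<\delta<1$. A receiver is any quantum measurement on $T$ frames whose outcome is an image $g$ with values between the extreme gray levels. Let $T_*$ be the least $T$ for which some receiver achieves $d(f,g)\le\delta$ with probability at least $0.9$, over the object and the outcome, for every sequence of screens. Our main result is that, for large $M$,
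\begin{equation}
\boxed{\;T_*\le C\quad\text{if }\lambda>1,\qquad\qquad T_*\ge cM\quad\text{if }\lambda<1.\;}
\label{main}
\end{equation}
Here and below, $c$ and $C$ are positive constants that may change from line to line. They depend only on $\lambda$, $\delta$, $\alpha_0$ and the gray-level distribution.

For $\lambda>1$ the proof has three stages. We show that the screen can be partly corrected if the object is known. We deduce that different objects give very different states $\rho_f$. We then build a receiver that needs no knowledge of the object. The case $\lambda<1$ is treated last.

\emph{Typical objects.} The gray-level distribution is bounded and not Gaussian, so it has a nonzero cumulant of some order $k\ge3$. Let $\mathcal T$ be the set of objects that satisfy
\begin{equation}
\Big|\av\prod_{i=1}^jf^{y_i}-\E\prod_{i=1}^jf(-y_i)\Big|\le M^{-1/3},\qquad |A_{uv}|^2\le\frac{C\alpha^2\ln M}{M}
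\label{typ}
\end{equation}
for all $j\le k$, all shifts $y_i$ and all $u,v$. The bounded-difference inequality and a union bound give $\Pr(f\in\mathcal T)\to1$. Also $\ln|\mathcal T|\le CM$.

For $f\in\mathcal T$ put $\kappa=(A^2)_{uu}=\alpha^2\av f^2$ and $w_{uv}=|A_{uv}|^2/\kappa$, so that $K\tau\kappa\to\lambda$. The matrix $w$ is symmetric, circulant and stochastic. Its eigenvalues are $\av(ff^y)/\av f^2$, which are $O(M^{-1/3})$ for $y\ne0$. Therefore
\begin{equation}
(w^j)_{uv}\le\frac{C\ln M}{M}\quad(j\ge1),\qquad (w^j)_{uv}=\frac{1+o(1)}{M}\quad(j\ge4).
\label{mix}
\end{equation}

\emph{Multiphoton interference along paths.} Let $\lambda>1$ and $f\in\mathcal T$. Fix $\eta>0$ and $\vartheta$ with $(1+2\eta)/\lambda<\vartheta<1$, and set $\ell=\lceil2\ln M/\ln(1/\vartheta)\rceil$. For a directed edge $e=(i,j)$ between cells and a temporal mode $t$, define $E_e^t=a_{j,t}^\dagger a_{i,t}/\varepsilon$. Its mean is $z_iA_e\bar z_j$. For a set $J$ of edges, let $E_J$ be the average of $\prod_{e\in J}E_e^{t(e)}$ over all assignments of distinct temporal modes to the edges. For $u\ne v$ we consider the $\ell$-photon correlation
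\begin{equation}
U=\sum_P\Big(\prod_{e\in P}\frac{\bar A_e}{\kappa}\Big)E_P ,
\end{equation}
where $P$ runs over self-avoiding paths of length $\ell$ from $u$ to $v$. The phases of the interior cells cancel, so a screen only multiplies $U$ by $z_u\bar z_v$. With $w(P)=\prod_{e\in P}w_e$,
\begin{equation}
\langle U\rangle=z_u\bar z_vW,\qquad W=\sum_Pw(P)=\frac{1+o(1)}{M}.
\label{mean}
\end{equation}
The last equality follows from Eq.~(\ref{mix}): the walks that visit the same cell at steps $i<j$ have total weight $(w^{j-i})_{00}(w^{\ell-j+i})_{uv}\le(C\ln M/M)^2$, and there are at most $\ell^2$ such pairs.

To bound $\langle U^\dagger U\rangle$ we may set $\theta=0$. Writing $E_e^t=A_e+\tilde E_e^t$ gives
\begin{equation}
U=\sum_J\gamma_J\tilde E_J,\qquad \gamma_J=r(J)\prod_{e\in J}\frac{\bar A_e}{\kappa},\qquad r(J)=\sum_{P\supseteq J}w(P\setminus J).
\end{equation}
In one temporal mode the Gaussian moment theorem gives
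\begin{equation}
Q_{(i,j),(i',j')}\equiv\langle\tilde E_{ij}^\dagger\tilde E_{i'j'}\rangle=\tau^{-1}(I+\bar A)_{ii'}(I+\tau A)_{jj'} .
\end{equation}
Different temporal modes are independent, so
\begin{equation}
\langle U^\dagger U\rangle=\sum_{n=0}^{\ell}\frac{(K-n)!}{K!}\sum_{|J|=|J'|=n}\bar\gamma_J\gamma_{J'}\sum_{\pi}\prod_{e\in J}Q_{e,\pi(e)},
\end{equation}
where $\pi$ runs over bijections from $J$ to $J'$. The $n$th term is a quadratic form of $Q^{\otimes n}$, so it can only grow if $Q$ is replaced by a larger positive matrix.

We make two such replacements. First, $\tau\|A\|\le CK^{-1/2}$, so we replace $I+\tau A$ by $(1+o(1))I$. Then $J$ and $J'$ contribute only if their edges have the same set $S$ of second endpoints, and $\pi$ is unique. For each $S$, what remains is a quadratic form of $(I+\bar A)^{\otimes n}$ in the first endpoints. Second, let $\Pi_S$ project on the cells in $S$. Since $\|A\|\le1$ and $\|\Pi_SA\Pi_S\|\le\ell\max|A_{ij}|\le\eta$ for large $M$,
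\begin{equation}
I+\bar A\le(1+2\eta)\Pi_S+(2+\eta^{-1})(I-\Pi_S).
\end{equation}
The right side is diagonal, so only $J=J'$ survives. The set $J$ splits into $n_J$ maximal path segments, and only the first edge of each segment has its first endpoint outside $S$. Each edge carries the factor $(1+o(1))(1+2\eta)/[(K-\ell)\tau\kappa]\le\vartheta$. Hence
\begin{equation}
\langle U^\dagger U\rangle\le\sum_Jw(J)r(J)^2\vartheta^{|J|}C^{n_J}=\sum_Pw(P)\sum_{J\subseteq P}\vartheta^{|J|}C^{n_J}r(J).
\label{second}
\end{equation}

We sort the inner sum by the number $j$ of gaps, meaning maximal segments of $P\setminus J$. Note that $n_J\le j+1$.

(i) For $j=0$ the only term is $C\vartheta^\ell\le C/M^2$.

(ii) For $j=1$ there are $n+1$ sets of size $n$, and $r(J)$ is at most an entry of $w^{\ell-n}$. By Eq.~(\ref{mix}) they contribute at most $(C/M)\sum_n(n+1)\vartheta^n+C\ell\vartheta^{\ell}\le C/M$.

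(iii) For $j\ge2$ there are at most $(\ell+1)^{2j}$ sets. A path containing $J$ is specified by the order of the $j-1$ interior segments, the $j$ gap lengths, and the walks that fill the gaps. Thus $r(J)\le(C\ell^2\ln M/M)^j$, and all these terms sum to $o(1/M)$.

Equation (\ref{second}) is therefore at most $CW/M$. The adjoint $U^\dagger$ is the same operator with $u$ and $v$ exchanged, so
\begin{equation}
\langle U^\dagger U\rangle\le CW^2,\qquad\langle UU^\dagger\rangle\le CW^2 .
\label{var}
\end{equation}

\emph{Correcting the screen of a known object.} The operators $U$ for different pairs of cells need not commute, but one measurement serves for all pairs. Take the pretty good measurement, whose element for the outcome $\varphi$ is $\rho_f^{-1/2}\rho_{f,\varphi}\rho_f^{-1/2}$ with respect to the uniform measure on screens. For uniform $\theta$, and with $\omega=\E_\theta z_u\bar z_v\rho_{f,\theta}$, the residual screen $\theta-\varphi$ has the mean transfer function
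\begin{equation}
O(u-v)\equiv\E\,e^{\ii(\theta_u-\varphi_u)-\ii(\theta_v-\varphi_v)}=\|\rho_f^{-1/4}\omega\rho_f^{-1/4}\|_2^2 .
\end{equation}
Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $O$ depends only on $u-v$ because $A$ is circulant. Equation (\ref{mean}) gives $\tr\omega U^\dagger=W$. Two uses of the Cauchy--Schwarz inequality give
\[
W^2\le O(u-v)\,\tr\big(\rho_f^{1/2}U^\dagger\rho_f^{1/2}U\big)\le O(u-v)\sqrt{\langle U^\dagger U\rangle\langle UU^\dagger\rangle}.
\]
By Eq.~(\ref{var}) and $O(0)=1$, there is a constant $c_0>0$ with
\begin{equation}
c_0\le O(u-v)\le1\quad\text{for all }u,v.
\label{otf}
\end{equation}
A screen $\theta$ has the point-spread function $h_\theta(x)=|\langle x|Z_\theta|x{=}0\rangle|^2$, which is a probability vector. Let $h=\E h_{\theta-\varphi}$. Convolution with $h$ has the eigenvalues $O(u-v)$, so its inverse has norm at most $1/c_0$.

\emph{No other object can imitate the corrected image.} We claim that there is $c_1>0$ such that, for large $M$,
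\begin{equation}
\av|h*f-h'*g|\ge c_1
\label{sep}
\end{equation}
for all $f,g\in\mathcal T$ with $d(f,g)>\delta$ and every probability vector $h'$.

Suppose instead that the left side tends to zero along a sequence with $M\to\infty$. Both images are bounded, so their spatial moments and cumulants up to order $k$ agree to $o(1)$, uniformly in the lags. By Eq.~(\ref{typ}), the $j$th cumulant of $h*f$ is, up to $o(1)$, the $j$th gray-level cumulant times
\[
R_j[h](x_1,\dots,x_j)=\sum_y\prod_{i=1}^jh(x_i-y),
\]
and likewise for $h'*g$. Hence $R_j[h]-R_j[h']\to0$ uniformly for $j=2$ and $j=k$. As functions of the lags modulo a common shift, $R_j[h]$ and $R_j[h']$ are probability vectors. Their difference therefore also tends to zero in $\ell^2$.

Define $q$ by $h*q=h'$, and deconvolve by $h$ in each of the $j$ variables. This has norm at most $c_0^{-j}$. Evaluating the result at zero lags gives
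\[
\sum_yq(y)^2\to1,\qquad\sum_yq(y)^k\to1 .
\]
Since $k\ge3$, it follows that $\max|q|\to1$. Thus $h'=\pm h^y+o(1)$ in $\ell^2$ for some $y$. The sign is positive, because $h'\ge0$ and $h(0)\ge c_0$. The difference $\Delta=h'-h^y$ has $\sum|\Delta|\le2$, so Eq.~(\ref{typ}) gives $\av(\Delta*g)^2\le\sum\Delta^2+4M^{-1/3}\to0$. Therefore $\av[h*(f-g^y)]^2\to0$. Deconvolving once more gives $d(f,g)\to0$, a contradiction. This proves Eq.~(\ref{sep}).

\emph{Distinguishability in one frame.} Let $f,g\in\mathcal T$ with $d(f,g)>\delta$. The images $h'*g$ form a compact convex set. By Eq.~(\ref{sep}) and the minimax theorem, there is a mask $\chi$ with $|\chi(x)|\le1$ such that
\begin{equation}
\av[\chi\,(h*f)]\ge\av[\chi\,(h'*g)]+c_1\quad\text{for all probability vectors }h'.
\label{mask}
\end{equation}
Consider the following test. On $K_1=\lfloor K(1+\lambda)/(2\lambda)\rfloor$ temporal modes, perform the pretty good measurement designed for $f$. These modes alone are above threshold, and we take $h$ to refer to them. On the other $K_2\ge cK$ modes, subtract the estimated screen $\varphi$ and count the photons $n_x$ in each pixel. Put $Y(x)=[n_x/(K_2\varepsilon)-1]/\alpha$.

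In the state $\rho_f$ the mean of $Y$ is $h*f$. In the state $\rho_g$, given $\theta$ and $\varphi$, its mean is $h_{\theta-\varphi}*g$, and the counts have the generating function
\[
\E e^{\sum_x\xi_xn_x}=\det[I-\Gamma(e^\Xi-I)]^{-K_2},\qquad\Xi=\sum_x\xi_x|x\rangle\langle x|,\qquad\|\Gamma\|\le2\varepsilon .
\]
Take $\xi_x=s\chi(x)/(K_2\varepsilon\alpha)$ with a small constant $s>0$, so that $(1+\varepsilon)|\xi_x|\le Cs$. The logarithm of the generating function then exceeds its linear term by at most $CK_2\varepsilon(1+\varepsilon)\sum\xi_x^2\le Cs^2M$.

Relative entropy decreases under measurement. For classical distributions it obeys the variational bound
\begin{equation}
D(P\|P')\ge\E_PF-\ln\E_{P'}e^F .
\label{DV}
\end{equation}
With $F=s\sum_x\chi(x)Y(x)$ and Eq.~(\ref{mask}), we obtain
\begin{equation}
D(\rho_f\|\rho_g)\ge(c_1s-Cs^2)M\ge cM .
\label{gap}
\end{equation}

\emph{The turbulence-free receiver.} We must now choose among $e^{O(M)}$ noncommuting hypotheses using a bounded number $T\ge4$ of frames. The state $\sigma$ is a function of the total photon number, so it commutes with every $\rho_g$. For $g\in\mathcal T$ and $s>0$ define
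\begin{equation}
L_g=(\rho_g\sigma^{-1})^{\otimes T},\qquad G=\sum_{g\in\mathcal T}L_g^\beta,\qquad V_{g,s}=L_g^{\beta/2}(G+s)^{-1},\qquad\beta=T^{-1/2}.
\label{receiver}
\end{equation}
Since $\sum_g\int_0^\infty V_{g,s}^\dagger V_{g,s}\,ds=I$, these are the Kraus operators of a measurement. The receiver performs it and outputs $g$. Every $L_g$ commutes with the action of any screen on any frame, so \emph{the output distribution is exactly independent of the turbulence}.

These operators conserve the total photon number $N$, whose eigenspaces are finite-dimensional. The operator $H_g=\ln L_g$ grows at most linearly in $N$, and $N$ has finite moments of all orders. The calculations below can therefore be done sector by sector.

Fix $f\in\mathcal T$ and the $T$ screens. Let $a_i$, $i=1,\dots,MKT$, be the eigenmodes of the incoming light, with occupations $\nu_i\le2\varepsilon$. With auxiliary modes $\tilde a_i$, the light has a purification $\psi$ that is the vacuum of the $2MKT$ modes
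\[
\sqrt{1+\nu_i}\,a_i-\sqrt{\nu_i}\,\tilde a_i^\dagger,\qquad\sqrt{1+\nu_i}\,\tilde a_i-\sqrt{\nu_i}\,a_i^\dagger .
\]
We collect these operators in a column $b$, so that $b\psi=0$. Let $\psi_{g,s}=V_{g,s}\psi$, and abbreviate $\sum_g\int_0^\infty ds$ by $\sum_{g,s}$.

The selected hypothesis fits the state \emph{after} the measurement well. Indeed, operator convexity of $x\ln x$ gives $\sum_gL_g^\beta\ln L_g^\beta\ge G\ln(G/|\mathcal T|)$, and operator monotonicity gives $\ln G\ge\beta H_f$. Thus
\begin{equation}
\sum_{g,s}\langle\psi_{g,s}|H_g|\psi_{g,s}\rangle\ge\langle\psi|H_f|\psi\rangle-\beta^{-1}\ln|\mathcal T| .
\label{fit}
\end{equation}
We next show that the measurement is gentle enough to transfer this fit to $\psi$.

Each $L_g$ is a positive multiple of an average of second-quantized operators $\widehat X=\bigoplus_nX^{\otimes n}$. The matrices $X$ have eigenvalues $[1+\alpha g(x)]/[1+\tau\alpha g(x)]$, so
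\[
\|X^{1/2}-X^{-1/2}\|^2\le C\alpha^2/(1+\varepsilon)^2 .
\]
The identity $a\widehat X=\widehat XXa$ gives $\widehat X^{-1/2}[a,\widehat X]\widehat X^{-1/2}=(X^{1/2}-X^{-1/2})a$. Together with its adjoint, this shows that $L=\widehat X$ satisfies
\begin{equation}
[b,L]=L^{1/2}RL^{1/2},\qquad R^\dagger R\le B\equiv\frac{C\alpha^2}{(1+\varepsilon)^2}\big[(1+4\varepsilon)N+2\varepsilon MKT\big],
\label{reg}
\end{equation}
where $R$ is a column of operators. Note that $\bar B\equiv\langle\psi|B|\psi\rangle\le CK\tau\alpha^2MT\le CMT$.

Property (\ref{reg}) is preserved under positive sums and averages. For $L=\sum_nL_n$ we have $R=\sum_nJ_n^\dagger R_nJ_n$, where the operators $J_n=L_n^{1/2}L^{-1/2}$ commute with $B$ and satisfy $\sum_nJ_n^\dagger J_n=I$. Hence $R^\dagger R\le\sum_nJ_n^\dagger R_n^\dagger R_nJ_n\le B$. In particular, each $L_g$ satisfies Eq.~(\ref{reg}).

Between eigenvectors of $L$ with eigenvalues $l$ and $l'$, put $x=\ln(l/l')$. The matrix elements of the three columns
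\begin{equation}
[b,\ln L],\qquad[b,L^{\beta/2}]L^{-\beta/2},\qquad L^{-\beta/2}[b,L^\beta]L^{-\beta/2}
\label{three}
\end{equation}
are those of $R$ multiplied, respectively, by
\[
\frac{x}{2\sinh(x/2)},\qquad\frac{e^{\beta x/2}-1}{2\sinh(x/2)},\qquad\frac{\sinh(\beta x/2)}{\sinh(x/2)} .
\]
For $\beta\le1/2$, these functions and their derivatives have $L^2$ norms at most $C$, $C\beta$ and $C\beta$. Their Fourier transforms obey the same bounds in $L^1$. Each column in Eq.~(\ref{three}) is thus a superposition of the columns $L^{\ii t}RL^{-\ii t}$ with that total weight. Their squared moduli are therefore at most $CB$, $C\beta^2B$ and $C\beta^2B$.

The third bound and the rule for sums give $[b,G]=G^{1/2}R_GG^{1/2}$ with $R_G^\dagger R_G\le C\beta^2B$. Since $b\psi=0$,
\[
b\psi_{g,s}=[b,L_g^{\beta/2}]L_g^{-\beta/2}\psi_{g,s}-V_{g,s}G^{1/2}R_GG^{1/2}(G+s)^{-1}\psi .
\]
For the second term we use $\sum_gG^{1/2}V_{g,s}^\dagger V_{g,s}G^{1/2}\le I$ and $\int_0^\infty G(G+s)^{-2}ds=I$. The mean number of excitations created by the measurement is then
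\begin{equation}
\mathcal E\equiv\sum_{g,s}\|b\psi_{g,s}\|^2\le C\beta^2\bar B .
\end{equation}

Now let every mode of $b$ decay at unit rate in each branch $(g,s)$. This is only a device for comparing states, and it takes the branch to $\|\psi_{g,s}\|^2|\psi\rangle\langle\psi|$. During the decay,
\[
\frac{d}{dt}\langle H_g\rangle=\operatorname{Re}\langle b^\dagger[H_g,b]\rangle,\qquad\sum_{g,s}\langle b^\dagger b\rangle=e^{-t}\mathcal E .
\]
The operator $N-\langle\psi|N|\psi\rangle$ is a normally ordered quadratic form in $b$ and $b^\dagger$, so its mean is proportional to $e^{-t}$. Summed over branches, this mean is zero at $t=0$, because the measurement conserves $N$. Hence $\sum_{g,s}\langle B\rangle=\bar B$ at all times. By the Cauchy--Schwarz inequality and the bound on $[b,\ln L_g]$, the total change of $\sum_{g,s}\langle H_g\rangle$ is at most
\[
\int_0^\infty(Ce^{-t}\mathcal E\bar B)^{1/2}dt\le C\beta MT .
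\]
We combine this with Eq.~(\ref{fit}) and $\langle\psi|H_f-H_g|\psi\rangle=TD(\rho_f\|\rho_g)$. The average over the output $g$ satisfies
\[
T\,\E D(\rho_f\|\rho_g)\le\beta^{-1}\ln|\mathcal T|+C\beta MT\le CM\sqrt T .
\]
Equation (\ref{gap}) and Markov's inequality finally give
\begin{equation}
\Pr[d(f,g)>\delta]\le C/\sqrt T
\label{success}
\end{equation}
for every $f\in\mathcal T$ and every sequence of screens. This proves the first half of Eq.~(\ref{main}).

\emph{Below the threshold.} Let $\lambda<1$, and let the screens be independent and uniform. We show that a frame then carries only a bounded amount of information. We need two concentration bounds. Uniform phases satisfy the logarithmic Sobolev inequality $\operatorname{Ent}F^2\le2\E|\nabla F|^2$ \cite{Weissler}, which implies \cite{BG}
\begin{equation}
\E e^{F-\E F}\le\E e^{|\nabla F|^2},\qquad\quad\E e^{F^2/(4\Lambda^2)}\le e^{\E F^2/(2\Lambda^2)}\quad\text{if $F$ is $\Lambda$-Lipschitz}.
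\label{conc}
\end{equation}

A thermal state equals $\det(I+\Gamma)^{-1}\widehat X$ with $X=\Gamma(I+\Gamma)^{-1}$, and $\tr\widehat X=\det(I-X)^{-1}$. For two screens with coherence matrices $\Gamma$ and $\Gamma'$, this gives the exact overlap
\begin{equation}
\tr(\rho_{f,\theta}\rho_{f,\theta'}\sigma^{-1})=\left[\frac{(1+\varepsilon)^M}{\det(I+\Gamma+\Gamma'-\Gamma\Gamma'/\varepsilon)}\right]^K=\det(I-\tau A_\theta A_{\theta'})^{-K}.
\end{equation}
The trace converges because $\tau\|A\|^2<1$. Put $F_j=\tau^j\tr(AA_\theta)^j$, which is real, and $\Psi=K\sum_{j\ge2}F_j/j$. Then
\begin{equation}
D(\rho_f\|\sigma)\le\ln\tr(\rho_f^2\sigma^{-1})=\ln\E_\theta\exp\big(K\tau\kappa\,z^\dagger wz+\Psi\big).
\label{chi}
\end{equation}

The remainder $\Psi$ is negligible for $f\in\mathcal T$. In $\E|F_j|^2$, at most $(2j)!M^{2j}$ index choices survive the phase average. Equation (\ref{typ}) therefore gives $(\E F_j^2)^{1/2}\le(Cj\ln M/K)^j$. For $j>\ln M$ we use instead $|F_j|\le M(\tau\|A\|^2)^j\le(C/K)^j$. Since $F_j$ is a trigonometric polynomial of degree $2j$, we also have $\E|\nabla F_j|^2\le4j^2\E F_j^2$. Summing over $j$, both $\Psi$ and $|\nabla\Psi|$ have rms values $O(\ln^2M/K)$, which tend to zero.

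Along a unit direction $\phi$, the second derivative of $\tr(AA_\theta)^j$ is a sum of $4j^2$ traces. Each contains $\operatorname{diag}\phi$ twice and is at most $\|A\|^{2j}$ in modulus. The Hessian of $\Psi$ thus has norm $O(1/K)$, so $|\nabla\Psi|$ is $O(1/K)$-Lipschitz. Applying the two bounds (\ref{conc}) in turn, the second with $\Lambda=1/2$, gives $\E e^{s\Psi}\le1+o(1)$ for every fixed $s$.

For the leading term, recall that $w$ has nonnegative entries. Every moment of the $z_u$ is nonnegative and is at most the corresponding moment of independent standard complex Gaussians. Expanding the exponential gives, for fixed $0<\mu<1$,
\[
\E e^{\mu z^\dagger wz}\le\det(I-\mu w)^{-1}\le\exp(\tr w+C_\mu\tr w^2).
\]
Averaging over objects gives $\E|A_{uv}|^2=\alpha^2/M$ and $\E|A_{uv}|^4\le C\alpha^4/M^2$. By Markov's inequality, $\tr w$ and $\tr w^2$ are at most $C$ on a set $\mathcal T'\subseteq\mathcal T$ of probability at least $0.9$. Since $K\tau\kappa\to\lambda<1$, H\"older's inequality in Eq.~(\ref{chi}) yields
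\begin{equation}
D(\rho_f\|\sigma)\le C\qquad(f\in\mathcal T').
\end{equation}

Condition on $f\in\mathcal T'$. For any receiver, the mutual information between object and output is at most $T\max_fD(\rho_f\|\sigma)\le CT$. A receiver that meets our criterion still succeeds with probability at least $0.8$. In contrast, any fixed image $g$ has $\E\av(f-g^y)^2\ge1>\delta$ under the original distribution. By Hoeffding's inequality, an output independent of $f$ succeeds with conditional probability at most $2Me^{-cM}$. Fano's inequality now gives
\begin{equation}
CT\ge I(f;g)\ge0.8\,[cM-\ln(2M)]-\ln2 .
\label{fano}
\end{equation}
This proves the second half of Eq.~(\ref{main}).

\section{Comparison with other imaging schemes}

\emph{Classical imaging and two-camera correlation.} Without turbulence, photon counting estimates each $f(x)$ without bias and with variance at most $4/(K\tau\alpha^2T)$. A bounded number of frames is then enough for every $\lambda>0$. Equation (\ref{main}) shows that arbitrary turbulence costs only a constant factor for $\lambda>1$, and a factor of at least order $M$ for $\lambda<1$.

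For a given screen, the Gaussian moment theorem gives the equal-position signal of Ref.~\cite{DX} as
\[
\langle\Delta n_1(x)\Delta n_2(x)\rangle=\tfrac14K\varepsilon^2[1+\alpha(h_\theta*f)(x)]^2 .
\]
This is the square of the blurred image, and its average over uniform screens does not depend on $x$. The cancellation in Ref.~\cite{DX} concerns phases attached to the sub-sources and does not extend to a pupil screen. The receiver (\ref{receiver}) is invariant under every such screen.

\emph{Bright light.} For bright pseudothermal light, no quantum memory is needed. Heterodyne detection of all modes gives Gaussian amplitudes with covariance $I+\Gamma=(1+\varepsilon)(I+\tau A_\theta)$. Coherent states prepared from this record with a large gain would again belong to our model, with contrast $\tau\alpha$ and arbitrarily large brightness. The output of the receiver (\ref{receiver}) on these states is a randomized function of the classical record. Heterodyne detection followed by classical computation therefore needs a bounded number of frames whenever $\liminf\tau\lambda>1$. For $\varepsilon\to\infty$ it reaches the quantum threshold.

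\emph{Faint light and few-photon measurements.} Consider the standard weak-source limit \cite{Tsang}, in which $K\to\infty$ at fixed $M$ and $K\varepsilon=\lambda/\alpha^2$. A frame then contains a Poisson number $N$ of photons, with mean $\bar N=\lambda M(1+A_{00})/\alpha^2$. Each photon is in the state $(I+A'_\theta)/M$, where $A'_\theta=(A_\theta-A_{00}I)/(1+A_{00})$.

Suppose a receiver measures the photons of each frame in successive groups of at most $p$. Each measurement is arbitrary and may depend on all earlier outcomes, but only classical data pass between groups. Speckle imaging, adaptive optics with photon counting and the two cameras of Ref.~\cite{DX} have $p=1$. Measurements on separate pairs \cite{Sirotin} and triples \cite{Liu} have $p=2$ and $p=3$. We show that, for every fixed $\lambda$ and $p$, such a receiver needs
\begin{equation}
T\ge\frac{cM}{(\ln M)^p}
\label{few}
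\end{equation}
frames. The constants may now also depend on $p$.

Take $f\in\mathcal T$ and uniform screens, and compare the record with that of a flat object. Revealing $N$ at the start of a frame contributes relative entropy at most $\lambda MA_{00}^2/\alpha^2\le C\ln M$. Let $\{\Pi_y\}$ be a measurement on $j\le p$ photons, and put $\omega_y=\Pi_y/\tr\Pi_y$. Given $\theta$, the relative entropy of its outcome is at most the $\chi^2$ divergence
\[
\Phi(\theta)=\sum_y\frac{\tr\Pi_y}{M^j}\Big(\tr\omega_y\big[(I+A'_\theta)^{\otimes j}-I\big]\Big)^2 .
\]
Here $\sqrt\Phi$ is a seminorm of the operator in square brackets, and it is dominated by $M^{-j/2}\|\cdot\|_2$. Since $\|A_\theta-A_{\theta'}\|_2\le2\sqrt\kappa\,|\theta-\theta'|$, the function $\sqrt\Phi$ is $C\alpha M^{-1/2}$-Lipschitz.

To bound its mean, expand the tensor power. This gives fewer than $2^p$ terms $\tr[\omega(A'_\theta)^{\otimes n}]$, where $\omega$ is an $n$-photon density matrix and $1\le n\le p$. Group the entries of $\omega$ by the monomial in $z,\bar z$ that multiplies them. A nonconstant monomial occurs for at most $CM^{n-1}$ entries. The entries with a constant monomial have total modulus at most $n!$. Orthogonality of the monomials, $\tr\omega^2\le1$ and Eq.~(\ref{typ}) bound the mean square of each term by $CM^{n-1}(\alpha^2\ln M/M)^n$. Hence
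\[
\E_\theta\Phi\le C\alpha^2(\ln M)^p/M .
\]

Let $D_i$ be the relative entropy, between the object $f$ and the flat object, of the joint law of $\theta$ and the first $i$ outcomes of the frame. It is at least the mutual information between $\theta$ and these outcomes. Apply Eq.~(\ref{DV}) to the posterior and the prior of $\theta$, with $F$ proportional to $\Phi$, and use the second bound in Eq.~(\ref{conc}). This gives
\[
D_{i+1}-D_i\le\frac{C\alpha^2}{M}\big[D_i+(\ln M)^p\big].
\]
There are at most $N$ groups, so the outcomes of a frame contribute at most $(\ln M)^pe^{C\alpha^2N/M}$. The Poisson average of this quantity is at most $C(\ln M)^p$, because $\alpha^2\bar N/M\le2\lambda$. The bound holds whatever was observed in earlier frames. The chain rule then gives $I(f;g)\le CT(\ln M)^p$, and the Fano bound in Eq.~(\ref{fano}) yields Eq.~(\ref{few}).

The constant in Eq.~(\ref{success}) does not depend on $K$ or $\varepsilon$, so that bound holds arbitrarily close to the weak-source limit. For $\lambda>1$, the collective receiver therefore saves a factor of at least $cM/(\ln M)^p$ in frames over all these schemes.

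\section{Conclusion}

We have found the threshold for turbulence-free imaging at classical speed. If $K\alpha^2\varepsilon/(1+\varepsilon)>1$, almost every $M$-pixel object can be recovered to any fixed accuracy, up to translation, from a bounded number of frames through arbitrary phase screens. Below this value every quantum receiver needs at least order $M$ frames. Heterodyne detection reaches the threshold in the bright limit. In the faint limit, no scheme that measures a bounded number of photons at a time reaches classical speed at any fixed $\lambda$.

The result is asymptotic in $M$ and assumes a thin screen in the pupil and statistically independent pixels. We have not treated the critical point $\lambda=1$, determined the exact order of $T_*$ below it, or given an efficient implementation of the receiver. These questions, and the extension to thick turbulence, remain open.

\begin{thebibliography}{99}
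\bibitem{HBT} R. Hanbury Brown and R. Q. Twiss, Nature \textbf{177}, 27 (1956).
\bibitem{HOM} C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett. \textbf{59}, 2044 (1987).
\bibitem{Pittman} T. B. Pittman, Y. H. Shih, D. V. Strekalov, and A. V. Sergienko, Phys. Rev. A \textbf{52}, R3429 (1995).
\bibitem{Meyers} R. E. Meyers, K. S. Deacon, and Y. Shih, Appl. Phys. Lett. \textbf{98}, 111115 (2011).
\bibitem{Jennison} R. C. Jennison, Mon. Not. R. Astron. Soc. \textbf{118}, 276 (1958).
\bibitem{Weigelt} G. Weigelt, Opt. Commun. \textbf{21}, 55 (1977).
\bibitem{DX} D. Duan and Y. Xia, \emph{Two-photon interference imaging}, arXiv preprint (April 2020).
\bibitem{Sirotin} M. Sirotin \emph{et al.}, \emph{Quantum advantage in sensing and imaging through coherent nuisance suppression}, arXiv:2611.05868.
\bibitem{Liu} Z. Liu \emph{et al.}, \emph{Quantum-optimized phase closure for robust interferometric imaging}, arXiv:2610.06786.
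\bibitem{Maleki} S. Liu, H. Yang, J. Chen, and A. Maleki, \emph{Fundamental limits of coherent imaging in the presence of atmospheric turbulence}, arXiv:2611.06784.
\bibitem{JMR} A. Javanmard, A. Montanari, and F. Ricci-Tersenghi, Proc. Natl. Acad. Sci. USA \textbf{113}, E2218 (2016).
\bibitem{PWBM} A. Perry, A. S. Wein, A. S. Bandeira, and A. Moitra, \emph{Optimality and sub-optimality of PCA for spiked random matrices and synchronization}, arXiv:1609.05573.
\bibitem{RBO} E. Romanov, T. Bendory, and O. Ordentlich, \emph{Multi-reference alignment in high dimensions: sample complexity and phase transition}, arXiv:2007.11482.
\bibitem{Massoulie} L. Massouli\'e, \emph{Community detection thresholds and the weak Ramanujan property}, in Proc. STOC (2014).
\bibitem{HS} S. B. Hopkins and D. Steurer, \emph{Efficient Bayesian estimation from few samples: community detection and related problems}, in Proc. FOCS (2017).
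\bibitem{BK} H. Barnum and E. Knill, J. Math. Phys. \textbf{43}, 2097 (2002).
\bibitem{SW} O. Shalvi and E. Weinstein, IEEE Trans. Inf. Theory \textbf{36}, 312 (1990).
\bibitem{BT} S. Beigi and M. Tomamichel, \emph{Lower bounds on error exponents via a new quantum decoder}, arXiv:2310.09014.
\bibitem{MT} F. McSherry and K. Talwar, \emph{Mechanism design via differential privacy}, in Proc. FOCS (2007).
\bibitem{COPW} S. Chen, R. O'Donnell, A. Pelecanos, and J. Wright, \emph{Online shadow tomography matching the classical bounds}, arXiv:2607.29686.
\bibitem{Weissler} F. B. Weissler, J. Funct. Anal. \textbf{37}, 218 (1980).
\bibitem{BG} S. G. Bobkov and F. G\"otze, J. Funct. Anal. \textbf{163}, 1 (1999), Sec.~2.
\bibitem{Tsang} M. Tsang, Phys. Rev. Lett. \textbf{107}, 270402 (2011).
\end{thebibliography}

\end{document}
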